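# Short proofs of the finiteness criterion and limit theorems for δ-records in the linear drift model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gouet, Lafuente, López and Sanz determined when an i.i.d. sequence with a linear trend has finitely many δ-records, settling a conjecture of Franke, Wergen and Krug. They also proved a strong law and a central limit theorem for the number of δ-records. We give short, self-contained proofs of these results under their original hypotheses. Restarting the sequence shows that the total number of δ-records is either almost surely infinite or has an exponential tail. The central limit theorem follows from one first-moment bound, on the distance back to the nearest observation that prevents a δ-record.

## 1. Results and earlier work

Let $X$ and $X_n$, $n\in\mathbb Z$, be i.i.d. with distribution function $F$. Write $\bar F=1-F$ and $X^+=\max(X,0)$. As in [GLLS], assume that $F$ has a density $f$ that is positive on an interval $(x_-,x_+)$, possibly unbounded, and zero elsewhere. Integrals against $f(x)\,dx$ are restricted to this interval.

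Fix $c,\delta\in\mathbb R$ and put $Y_n=X_n+cn$. For $n\ge1$, call $Y_n$ a *δ-record* if $Y_n>Y_i+\delta$ for all $1\le i<n$. In particular, $Y_1$ is a δ-record. Let $N_n$ be the number of δ-records among $Y_1,\dots,Y_n$, and let $N=\lim_n N_n$. Conditioning on $X_n$ shows that $Y_n$ is a δ-record with probability

$$
p_n=\mathbb E\prod_{k=1}^{n-1}F(X+ck-\delta),\qquad\text{and}\qquad p_n\downarrow p:=\mathbb E\prod_{k=1}^{\infty}F(X+ck-\delta). \tag{1}
$$

Let $I_n$ be the indicator of the event that $Y_n>Y_i+\delta$ for all integers $i<n$, including $i\le0$.

The two main theorems of [GLLS], numbered 3 and 5 in the arXiv version, are contained in the following statements.

**Theorem A (finiteness).** *Suppose that one of the following holds:*

1. *$c<0$ and $\mathbb EX^+<\infty$;*
2. *$c=0$, $\delta>0$ and $\displaystyle\int_0^\infty\frac{\bar F(x+\delta)}{\bar F(x)^2}f(x)\,dx<\infty$;*
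3. *$c>0$ and $x_+-x_-\le\delta-c$.*

*Then $\mathbb P(N\ge m)$ decays at least exponentially in $m$. In particular, $\mathbb EN<\infty$ and $N<\infty$ almost surely. In every other case, $N=\infty$ almost surely.*

**Theorem B (limit theorems).**

*(a) For all $c$ and $\delta$, $N_n/n\to p$ almost surely and in $L^1$.*

*(b) If $c>0$ and $\mathbb E[(X^+)^2]<\infty$, then $(N_n-np)/\sqrt n$ converges in distribution to $\mathcal N(0,\sigma^2)$, where*

$$
\sigma^2=p-p^2+2\sum_{k=1}^\infty\bigl(\mathbb E[I_0I_k]-p^2\bigr), \tag{2}
$$

*and the series converges absolutely.*

Here $\mathcal N(0,0)$ is the point mass at $0$. The arXiv version of [GLLS] prints $p$ in place of $p^2$ inside the sum in (2). This is a misprint, since those terms would tend to $p^2-p$.

### Earlier proofs

For ordinary records ($\delta=0$) and $c>0$, the limit theorems are due to Ballerini and Resnick [BR85]. They were extended to stationary noise in [BR87] and to random trends in [GLS15]. Franke, Wergen and Krug [FWK] conjectured that $\mathbb EN<\infty$ when $c<0$ and $\delta=0$.

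For general $\delta$, the simplest proofs I know are those of [GLLS]. They proceed as follows.

- For $c=0$, the integral criterion and its equivalence with $\mathbb EN<\infty$ are both imported from the theory of geometric records [GLS12].
- For $c<0$, the bound $\mathbb EN<\infty$ is first proved for distributions bounded below. The general case uses a random starting time, a truncation and a stochastic comparison.
- The central limit theorem uses upper and lower bounds on joint δ-record probabilities, depending on the sign of $\delta$, and estimates of the resulting double integrals. It then applies a martingale approximation theorem [HH, Theorem 5.2]. The verification of that theorem's hypotheses is left to an adaptation of [BR85].

### What is new

The main contribution is the proofs.

- One restart inequality (Lemma 1), valid for all $c$ and $\delta$, replaces both the theory of geometric records and the truncation and comparison argument.
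- Two short lemmas about a single random variable (Lemmas 2 and 3) reduce Theorem B(b) to the central limit theorem for bounded independent variables. No joint record probability is computed, the sign of $\delta$ plays no role, and no central limit theorem for dependent variables is used.

The proofs also give slightly more than is stated in [GLLS]: the exponential tail in Theorem A, and Theorem B(a) without restrictions on the parameters. For completeness, Section 4 derives the other two theorems of [GLLS], on the positivity and continuity of $p$.

Some ingredients are borrowed. The two-sided sequence, the use of the ergodic theorem, and the splitting at half the lag in Lemma 2 appear in [GLLS], which follows [BR85]. The infinite-product test for $p>0$ is also as in [GLLS]. Submultiplicativity is the standard route to exponential tails for hitting times. Approximation by independent blocks goes back to S. N. Bernstein.

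### Standard facts used

Besides the Borel–Cantelli lemmas, we use two textbook theorems [D].

- *Birkhoff's theorem.* The averages of a bounded stationary ergodic sequence converge almost surely to its mean. A sequence obtained by applying a fixed measurable function to the shifts of an i.i.d. sequence is stationary and ergodic.
- *Lindeberg's theorem, bounded case.* Suppose $Z_n$ is a finite sum of independent centred variables, each at most $\varepsilon_n$ in absolute value. If $\varepsilon_n\to0$ and $\operatorname{Var}Z_n\to\sigma^2$, then $Z_n$ converges in distribution to $\mathcal N(0,\sigma^2)$. For $\sigma=0$ this is Chebyshev's inequality.

We also use the usual tail-sum tests. For $a\in\mathbb R$ and $s>0$,

$$
\sum_{k\ge1}\bar F(a+sk)<\infty\iff\mathbb EX^+<\infty,\qquad
\sum_{k\ge1}k\bar F(a+sk)<\infty\iff\mathbb E[(X^+)^2]<\infty. \tag{3}
$$

## 2. Proof of Theorem A

**Lemma 1.** *Either $N=\infty$ almost surely, or $\mathbb P(N\ge m)$ decays at least exponentially in $m$.*

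*Proof.* Let $N^{(n)}$ be the total number of δ-records of the restarted sequence $Y_{n+1},Y_{n+2},\dots$. It has the law of $N$ and is independent of $X_1,\dots,X_n$. Deleting earlier observations cannot destroy a δ-record, so $N\le N_n+N^{(n)}$. Let $\tau_j\le\infty$ be the time of the $j$th δ-record. The event $\{\tau_j=n\}$ depends only on $X_1,\dots,X_n$, so for $j,k\ge1$,

$$
\mathbb P(N\ge j+k)\le\sum_{n\ge1}\mathbb P\bigl(\tau_j=n,\ N^{(n)}\ge k\bigr)=\mathbb P(N\ge j)\,\mathbb P(N\ge k).
$$

Unless $N=\infty$ almost surely, there is a $k$ with $\rho:=\mathbb P(N\ge k)<1$. Then $\mathbb P(N\ge \ell k)\le\rho^\ell$ for all $\ell\ge1$. ∎

Thus in each case it suffices to decide whether $N$ is finite or whether $\mathbb EN=\sum_n p_n$ is finite, whichever is easier.

**Case $c<0$, $\mathbb EX^+<\infty$.** By (3) and Borel–Cantelli, almost surely $X_n\le|c|n/2$ for all large $n$, so $Y_n\to-\infty$. Every δ-record after the first exceeds $Y_1+\delta$. Hence $N<\infty$ almost surely.

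**Case $c>0$, $\mathbb EX^+<\infty$.** If $x_+-x_-\le\delta-c$, then almost surely $Y_n\le Y_{n-1}+\delta$ for all $n$, so $N=1$. Otherwise the event $\{X+c-\delta>x_-\}$ has positive probability. On it, every factor of the infinite product in (1) is positive, and by (3) so is the product. Hence $p>0$ and $\mathbb EN=\infty$.

**Case $c\ne0$, $\mathbb EX^+=\infty$.** Here $x_+=\infty$, so none of conditions 1–3 holds. By (3) and the second Borel–Cantelli lemma, $\limsup Y_n/n=\infty$ almost surely. An observation that is not a δ-record raises the running maximum by at most $|\delta|$, so $N<\infty$ would force $\limsup Y_n/n\le|\delta|$. Hence $N=\infty$ almost surely.

**Case $c=0$.** For every real $y$,

$$
\frac1{\bar F(y)}=1+\int_{-\infty}^y\frac{f(x)}{\bar F(x)^2}\,dx,
$$

where both sides are infinite if $y\ge x_+$. Summing the geometric series given by (1) and applying Tonelli's theorem, we get

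$$
\mathbb EN=\mathbb E\,\frac1{\bar F(X-\delta)}=1+\int_{-\infty}^\infty\frac{\bar F(x+\delta)}{\bar F(x)^2}f(x)\,dx.
$$

If $\delta\le0$, this is at least $\mathbb E[1/\bar F(X)]=\int_0^1du/u=\infty$. If $\delta>0$, put $z=\min(0,x_+-\delta)<x_+$. The integrand vanishes for $z\le x<0$, so the range $x<0$ contributes at most $\bar F(z)^{-2}<\infty$. Hence $\mathbb EN<\infty$ exactly when condition 2 holds. ∎

## 3. Proof of Theorem B

Look back from time $n$ to the nearest observation that $Y_n$ fails to beat by more than $\delta$. Its distance is

$$
T_n=\min\{k\ge1:\ Y_{n-k}+\delta\ge Y_n\},\qquad \min\emptyset=\infty.
$$

The condition in braces reads $X_{n-k}\ge X_n+ck-\delta$. Hence $(T_n)$ is stationary and ergodic, and for finite $k$ the event $\{T_n=k\}$ depends only on $X_{n-k},\dots,X_n$. Writing $T=T_0$, we have

$$
N_n=\sum_{j=1}^n\mathbf 1\{T_j\ge j\},\qquad I_j=\mathbf 1\{T_j=\infty\},\qquad p_m=\mathbb P(T\ge m),\qquad p=\mathbb P(T=\infty).
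$$

### Part (a)

For $j\ge m$,

$$
\mathbf 1\{T_j=\infty\}\le\mathbf 1\{T_j\ge j\}\le\mathbf 1\{T_j\ge m\}.
$$

Birkhoff's theorem gives $p\le\liminf N_n/n\le\limsup N_n/n\le p_m$ almost surely. Let $m\to\infty$. Convergence in $L^1$ follows because $0\le N_n/n\le1$. ∎

### Part (b)

**Lemma 2.** *Let $c>0$ and fix $a$ with $F(a)<1$. For every $\delta$ and every integer $k\ge2$,*

$$
\mathbb P(T=k)\le\bar F(a+ck/2)+F(a)^{\lfloor k/2\rfloor}.
$$

*Proof.* If $T=k$ and $1\le j\le k/2$, then $Y_{-j}+\delta<Y_0\le Y_{-k}+\delta$. Therefore

$$
X_{-j}<X_{-k}-c(k-j)\le X_{-k}-ck/2.
$$

So either $X_{-k}>a+ck/2$, or $X_{-j}\le a$ for all $1\le j\le k/2$. ∎

Now assume the hypotheses of (b), and put

$$
e_r=\mathbb E\bigl[T;\ r\le T<\infty\bigr]=\sum_{r\le k<\infty}k\,\mathbb P(T=k).
$$

By Lemma 2 and (3), $e_1<\infty$. Consequently $e_r\to0$ as $r\to\infty$.

**Lemma 3.** *Let $r_1,\dots,r_n$ be positive integers and let $D_j=\mathbf 1\{r_j\le T_j<\infty\}$. Then*

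$$
\sum_{i=1}^{j-1}|\operatorname{Cov}(D_i,D_j)|\le e_{r_j}\quad(1\le j\le n),\qquad
\operatorname{Var}\Bigl(\sum_{j=1}^nD_j\Bigr)\le3\sum_{j=1}^ne_{r_j}.
$$

*Proof.* Let $i=j-k$ with $1\le k<j$. The variable $D_j\mathbf 1\{T_j<k\}$ depends only on $X_{i+1},\dots,X_j$. It is therefore independent of $D_i$, which depends only on $(X_l)_{l\le i}$. Since $|D_i-\mathbb ED_i|\le1$,

$$
|\operatorname{Cov}(D_i,D_j)|=\bigl|\mathbb E\bigl[(D_i-\mathbb ED_i)\,D_j\mathbf 1\{T_j\ge k\}\bigr]\bigr|\le\mathbb P(T\ge k,\ r_j\le T<\infty).
$$

The right side sums over $k\ge1$ to $e_{r_j}$. This proves the first bound. The second follows because $\operatorname{Var}D_j\le\mathbb ED_j\le e_{r_j}$. ∎

**Step 1: the stationary count.** Let $S_n=I_1+\dots+I_n$. Then $\mathbb ES_n=np$ and

$$
\mathbb E|N_n-S_n|=\sum_{j=1}^n\mathbb P(j\le T<\infty)\le e_1.
$$

So it suffices to prove the central limit theorem for $S_n$. Taking every $r_j=1$ in Lemma 3 gives $D_j=1-I_j$, and hence $\sum_{k\ge1}|\operatorname{Cov}(I_0,I_k)|\le e_1$. Thus (2) converges absolutely, and

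$$
\frac{\operatorname{Var}S_n}{n}=p-p^2+2\sum_{k=1}^{n-1}\Bigl(1-\frac kn\Bigr)\operatorname{Cov}(I_0,I_k)\longrightarrow\sigma^2.
$$

**Step 2: independent blocks.** Cut $\{1,\dots,n\}$ into consecutive blocks of length $b=\lceil n^{1/3}\rceil$, the last possibly shorter. Count δ-records afresh in each block, and let $B_n$ be the total. If $r_j\in\{1,\dots,b\}$ is the position of $j$ in its block, then

$$
B_n=\sum_{j=1}^n\mathbf 1\{T_j\ge r_j\},\qquad B_n-S_n=\sum_{j=1}^n\mathbf 1\{r_j\le T_j<\infty\}.
$$

There are at most $2n/b$ blocks. Since $b\to\infty$ and $e_r\to0$, Lemma 3 gives

$$
\frac{\operatorname{Var}(B_n-S_n)}{n}\le\frac6b\sum_{r=1}^be_r\longrightarrow0.
$$

Put $Z_n=(B_n-\mathbb EB_n)/\sqrt n$. We have shown that $Z_n-(S_n-np)/\sqrt n\to0$ in $L^2$. In particular, $\operatorname{Var}Z_n\to\sigma^2$.

Different blocks use disjoint sets of the $X_j$. So $Z_n$ is a sum of independent centred variables, one per block, each bounded in absolute value by $b/\sqrt n\to0$. By Lindeberg's theorem, $Z_n$ converges in distribution to $\mathcal N(0,\sigma^2)$. The same then holds for $(S_n-np)/\sqrt n$ and, by Step 1, for $(N_n-np)/\sqrt n$. ∎

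**Remark.** If $p$ is defined as $\mathbb P(T=\infty)$, this section never uses the density, so Theorem B holds for an arbitrary distribution $F$. The proof of (a) needs only that $(X_n)$ is stationary and ergodic. It therefore also covers the extension noted after Theorem 5 of [GLLS].

## 4. Positivity and continuity of the limiting rate

This section is not needed for Theorems A and B. It recovers Theorems 1 and 2 of [GLLS]. Write $p=p(c,\delta)$.

**Proposition C.** *We have $p(c,\delta)>0$ exactly in the following two cases:*

- *$c>0$, $\mathbb EX^+<\infty$ and $\delta<x_+-x_-+c$;*
- *$c=0$, $\delta<0$ and $x_+<\infty$.*

*The function $p$ is jointly continuous on $\{c\ne0\}$. At $c=0$ it is continuous in $\delta$ and right-continuous in $c$. It is discontinuous in $c$ at $0$ exactly when $\delta<0$ and $x_+<\infty$.*

*Proof.* Positivity is read off from (1), as in [GLLS]. If $c<0$, the factors tend to $0$, so $p=0$. If $c=0$, then $p=\mathbb P(F(X-\delta)=1)=\bar F(x_++\delta)$, with $\bar F(\infty)=0$. This is continuous in $\delta$, and positive exactly when $\delta<0$ and $x_+<\infty$. If $c>0$, then by (3) the product is positive exactly when $\mathbb EX^+<\infty$ and $X+c-\delta>x_-$. The last event has positive probability exactly when $\delta<x_+-x_-+c$.

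Each $p_n$ is jointly continuous, by bounded convergence. If $\mathbb EX^+=\infty$, then $p\equiv0$. Otherwise Lemma 2 and (3) show that

$$
p_n-p=\sum_{n\le k<\infty}\mathbb P(T=k)\longrightarrow0
$$

uniformly over $\delta\in\mathbb R$ and $c\ge c_0$, for every $c_0>0$. So $p$ is jointly continuous on $\{c>0\}$, and it vanishes on $\{c<0\}$.

Finally, $p(0,\delta)\le p(c,\delta)\le p_n(c,\delta)$ for $c>0$. Letting $c\downarrow0$ and then $n\to\infty$ gives right-continuity at $0$. The left limit is $0$, so there is a discontinuity exactly when $p(0,\delta)>0$. ∎
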